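\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[center]{titlesec}
\usepackage{tikz}
\usepackage{subcaption}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\B}{\mathbb{B}}

\title{\LARGE\textbf{A short proof of cusp formation for\\
Poincar\'e-Einstein metrics on $\mathbb{R}^4$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarado, Ozuch and Santiago proved that cusps can form along continuous
families of Poincar\'e-Einstein metrics on $\mathbb{R}^4$. We give a short,
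self-contained proof of their theorem. The metrics are written by a single
formula on the unit ball of $\mathbb{C}^2$, in parameters for which the
degenerations are visible without computing any roots. We also obtain the exact
asymptotic model of the cusps and a closed formula for the renormalized volume.
\end{abstract}

\section*{Introduction}

A metric $g$ on the interior of a compact $4$-manifold with boundary is
\textit{Poincar\'e-Einstein} if
\begin{equation}\label{einstein}
    \Ric(g)=-3g
\end{equation}
and if $\rho^2g$ extends to a smooth metric up to the boundary, where $\rho$ is
a boundary defining function. The conformal class induced on the boundary is the
\textit{conformal infinity} of $g$. The basic example is the ball model of
hyperbolic space.

Sequences of such metrics can develop cusps through Dehn filling. In this way,
Li and Liu \cite{LL} recently obtained non-hyperbolic cusped limits with fixed
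conformal infinity, starting from solutions of a Toda-type equation. Continuous
families on a fixed manifold are harder to find, and Anderson raised the
following problem.

\begin{quest}[\cite{And05}]
Can cusps form along a continuous family of Poincar\'e-Einstein metrics on a
fixed manifold? Can that manifold be the $4$-ball?
\end{quest}

The main theorem of Alvarado, Ozuch and Santiago, the first one stated in
\cite{AOS}, answers both parts positively, with cusps that reach the conformal
infinity. The purpose of this note is to simplify its proof. We do not revisit
their further results on other topologies or on degenerations of the conformal
infinity alone.

\subsection*{AdS $C$-metrics as deformations of the ball model}

The examples of \cite{AOS} are Riemannian AdS $C$-metrics. These are limits of
the Pleba\'nski-Demia\'nski metrics \cite{PD}, and \cite{AOS} takes them in the
form given by Chen, Lim and Teo \cite{CLT}. We use the same metrics, presented
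differently.

Let $\B\cong\mathbb{R}^4$ be the open unit ball of $\mathbb{C}^2$. For
$(z,w)\in\overline{\B}$, set
\[
x=|z|^2,\qquad y=|w|^2,\qquad \theta_1=\arg z,\qquad \theta_2=\arg w,\qquad
\rho=1-x-y.
\]
Given $s,t>0$, define $P(x)=x\,p(x)$ and $Q(y)=y\,q(y)$, where
\begin{equation}\label{pq}
\begin{aligned}
    p(x)&=\big(s(1-x)-x\big)^2+(3+2s-t^2)\,x(1-x),\\
    q(y)&=\big(t(1-y)-y\big)^2+(3+2t-s^2)\,y(1-y).
\end{aligned}
\end{equation}
The family of metrics is
\begin{equation}\label{metric}
    g_{s,t}=\frac{h_1+h_2}{\rho^2},\qquad
    h_1=\frac{dx^2}{P(x)}+\frac{4P(x)}{s^4}\,d\theta_1^2,\qquad
    h_2=\frac{dy^2}{Q(y)}+\frac{4Q(y)}{t^4}\,d\theta_2^2.
\end{equation}
It is symmetric under the exchange of $(s,z)$ and $(t,w)$. At $s=t=1$ we have
$p=q=1$, and \eqref{metric} is the ball model $4\rho^{-2}(|dz|^2+|dw|^2)$. A
cusp appears when one of the two coefficients $3+2s-t^2$ and $3+2t-s^2$ reaches
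zero, since $p$ or $q$ then becomes a perfect square.

\subsection*{Formation of one or two cusps}

Consider the open regions and the arcs (see Figure \ref{figure})
\begin{gather*}
U=\{s,t>0,\ \ t^2<3+2s,\ \ s^2<3+2t\},\qquad \Omega=U\cap\{s,t>1\},\\
\Gamma_1=\{t=\sqrt{3+2s},\ 0<s\leqslant3\},\qquad
\Gamma_2=\{s=\sqrt{3+2t},\ 0<t\leqslant3\}.
\end{gather*}
The point $(1,1)$ and the parts of the arcs where $s,t\geqslant1$ lie in
$\partial\Omega$. For two metrics which are diagonal in the same coordinates, one
of these being $r\in[0,+\infty)$, we write $g\approx g'$ if the ratios of
corresponding coefficients differ from $1$ by $O(e^{-r/2})$, together with all
their derivatives. Restricted to $\Omega$, the following statement gives the
theorem of \cite{AOS}.

\begin{thm}[Sections \ref{section family} and \ref{section degenerations}]\label{main}
The metrics $g_{s,t}$, $(s,t)\in U$, form a smooth family of smooth
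Poincar\'e-Einstein metrics on $\B\cong\mathbb{R}^4$ with the following
properties.
\begin{enumerate}
\item[(i)] As $(s,t)\to(1,1)$, they converge smoothly to hyperbolic space.

\item[(ii)] As $(s,t)$ tends to a point of $\Gamma_1\cup\Gamma_2$, they converge
smoothly away from one hypersurface of $\B$, or away from two if the point is
$(3,3)$. The limit is a complete Einstein metric on each of the two, respectively
three, remaining pieces.

\item[(iii)] Each of these hypersurfaces becomes a codimension $2$ cusp. On either
side of it, up to exchanging $\theta_1$ and $\theta_2$, the limit metric satisfies
\begin{equation}\label{bulk model}
    g\approx f(r_2)^2\big(dr_1^2+ae^{-r_1}d\theta_1^2\big)+dr_2^2+b(r_2)\,d\theta_2^2,
    \qquad r=r_1\in[0,+\infty),\quad r_2\in[0,1],
\end{equation}
for a constant $a>0$ and smooth positive functions $f$ and $b$. In particular, it
is uniformly equivalent there to
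\begin{equation}\label{product model}
    dr_1^2+ae^{-r_1}d\theta_1^2+dr_2^2+b(0)\,d\theta_2^2.
\end{equation}
Its conformal infinity has a representative
$\gamma\approx dr^2+ae^{-r}d\theta_1^2+b_\infty d\theta_2^2$ with
$b_\infty>0$ constant.

\item[(iv)] The renormalized volume of $g_{s,t}$ is
\begin{equation}\label{volume}
    V(g_{s,t})=\frac{4\pi^2}{3}-\frac{2\pi^2}{3}\Big(\frac{s^2+t^2-2}{st}\Big)^2.
\end{equation}
It is uniformly bounded on $\Omega$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{AOS} the behavior in the bulk is recorded as the product
\eqref{product model}. This product has Ricci eigenvalues
$(-\frac14,-\frac14,0,0)$, so no Einstein metric is $C^2$-asymptotic to it. It has
to be understood up to bounded coefficients depending on $r_2$, and such
coefficients do appear in \cite[Appendix A]{AOS}. Formula \eqref{bulk model}
determines them. For limits in $\partial\Omega$ we can arrange that $f(0)=1$, so
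that the two models agree along $r_2=0$.
\end{rem}

\subsubsection*{Relation with earlier proofs}

The argument of \cite{AOS} imports the Einstein condition from the
Pleba\'nski-Demia\'nski family. It fixes the periods of the angles by local
expansions along two axes and at their intersection, and identifies the topology
through the hyperbolic limit. It then locates the degenerations by following the
complex roots of two cubics.

Here the manifold is the ball from the start, and smoothness is the single
identity \eqref{cartesian}, which also gives all the convergence statements. The
Einstein condition is Taylor's formula for a cubic. The decomposition \eqref{pq}
replaces the study of the roots, and the cusps come from an exact substitution.

Checking \eqref{einstein} through a product of two surfaces is a known idea; see
K\"uhnel and Rademacher \cite[proof of Theorem 3.2]{KR}, and \cite{ACG} for the
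wider ambitoric setting. Treating $|z|^2$ and $|w|^2$ as moment coordinates is
standard in toric geometry. As in \cite{AOS}, the renormalized volume is
controlled by Anderson's Gauss-Bonnet formula, which \cite{AOR} applies to other
AdS $C$-metrics. Apart from textbook identities, that formula is the only result
we quote.

\section{The family of metrics on the ball}\label{section family}

Throughout, $h=h_1+h_2$ and $\mu=s^2+t^2-2$.

\subsection{Regularity}

\begin{lem}\label{smooth}
For $s,t>0$, the tensor $h$ is a Riemannian metric, smooth jointly in
$(s,t,z,w)$, on the set where $p(x)>0$ and $q(y)>0$. For $(s,t)\in U$, it is
defined on all of $\overline{\B}$.
\end{lem}

\begin{proof}
Since $|dz|^2=\frac{dx^2}{4x}+x\,d\theta_1^2$, we have
\begin{equation}\label{cartesian}
    h_1=\frac{4p(x)}{s^4}\,|dz|^2+\frac{s^4-p(x)^2}{x}\cdot\frac{dx^2}{s^4p(x)}.
\end{equation}
As $p(0)=s^2$, the quotient $(s^4-p(x)^2)/x$ is a polynomial in $(s,t,x)$. Thus
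$h_1$ is smooth wherever $p(x)>0$. It is positive definite by \eqref{metric} if
$z\neq0$, and it equals $4s^{-2}|dz|^2$ at $z=0$. The same holds for $h_2$.

If $(s,t)\in U$, the two terms of $p$ in \eqref{pq} are nonnegative on $[0,1]$.
The first is positive at the endpoints and the second is positive in between.
Hence $p>0$ on $[0,1]$, and likewise $q>0$.
\end{proof}

\subsection{The Einstein condition}

When $x+y=1$, expanding the squares in \eqref{pq} gives
\[
P(x)=x^3+(3-t^2)x^2y+s^2xy^2,\qquad Q(y)=t^2x^2y+(3-s^2)xy^2+y^3.
\]
These add up to $(x+y)^3=1$. Therefore
\begin{equation}\label{sum}
    P(x)+Q(1-x)=1\quad\text{for all }x,
\end{equation}
and the cubic coefficient of both $P$ and $Q$ is $\mu$.

\begin{prop}\label{is einstein}
Wherever $p(x)$, $q(y)$ and $\rho$ are positive, $g=\rho^{-2}h$ satisfies
\eqref{einstein}. Moreover, the scalar curvature of $h$ is $S=6\mu\rho$.
\end{prop}

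\begin{proof}
By continuity, we may assume $zw\neq0$. Derivatives of $P$ are taken at $x$ and
those of $Q$ at $y$, unless indicated. Put $F=\sqrt{P}$, $d\tau=dx/F$ and
$\varphi=2\theta_1/s^2$, so that $h_1=d\tau^2+F^2d\varphi^2$. Then $x_\tau=F$,
$F_\tau=P'/2$ and $F_{\tau\tau}=FP''/2$, which gives
\[
|dx|^2=P,\qquad \nabla^2x=\tfrac12P'\,h_1,\qquad \Ric(h_1)=-\tfrac12P''\,h_1.
\]
The same formulas hold for $y$, $Q$ and $h_2$. By the conformal change formula
\cite[1.159]{Bes}, with all operators on the right taken for $h$ and
$\Delta=\operatorname{tr}\nabla^2$,
\[
\rho^2\Ric(g)=\rho^2\Ric(h)+2\rho\nabla^2\rho+\big(\rho\Delta\rho-3|d\rho|^2\big)h
=\lambda_1h_1+\lambda_2h_2,
\]
where
\[
\lambda_1=-\tfrac12\rho^2P''-\rho\,(2P'+Q')-3(P+Q).
\]
By \eqref{sum}, $Q(y)=1-P(x+\rho)$ and $Q'(y)=P'(x+\rho)$. Taylor's formula for
the cubic $P$ yields
\[
P+Q=1-\rho P'-\tfrac12\rho^2P''-\mu\rho^3,\qquad
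2P'+Q'=3P'+\rho P''+3\mu\rho^2.
\]
Substituting, we get $\lambda_1=-3$. By symmetry $\lambda_2=-3$, and
\eqref{einstein} follows. Finally,
$S=-P''-Q''=P''(x+\rho)-P''(x)=6\mu\rho$.
\end{proof}

Since $\rho$ is a defining function for $\partial\B$, Lemma \ref{smooth} and
Proposition \ref{is einstein} prove the first assertion of Theorem \ref{main}.

\subsection{The renormalized volume}

The renormalized volume $V(g)$ is the constant term in the expansion of the volume
of $\{u>\epsilon\}$ as $\epsilon\to0$, for a geodesic defining function $u$; see
\cite{Gra}. Anderson \cite{And01} proved that every Poincar\'e-Einstein
$4$-manifold $(M,g)$ satisfies
\begin{equation}\label{anderson}
    V(g)=\frac{4\pi^2}{3}\chi(M)-\frac1{24}\int_M|W_g|^2\,dv_g,
    \qquad |W|^2=W_{ijkl}W^{ijkl}.
\end{equation}

The integral is conformally invariant, so we compute it for $h$. In dimension $4$
one has $|W|^2=|\Rm|^2-2|\Ric|^2+S^2/3$. For a product of surfaces with Gauss
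curvatures $K_1$ and $K_2$, both $|\Rm|^2$ and $2|\Ric|^2$ equal
$4(K_1^2+K_2^2)$. Hence $|W_h|^2=S^2/3=12\mu^2\rho^2$. Since
$dv_h=4(st)^{-2}dx\,dy\,d\theta_1d\theta_2$, we find
\[
\int_{\B}|W_h|^2\,dv_h
=\frac{16\pi^2}{s^2t^2}\cdot12\mu^2\int_0^1\rho^2(1-\rho)\,d\rho
=\frac{16\pi^2\mu^2}{s^2t^2}.
\]
With $\chi(\B)=1$, this gives \eqref{volume}. On $U$, the number $m=\max(s,t)$
satisfies $m^2<3+2m$, so $m<3$. Thus $\Omega\subset[1,3]^2$, where \eqref{volume}
is bounded. This proves (iv).

\begin{rem}
The coordinates called $(x,y)$ in \cite{AOS} are our $(x-1,-y)$, and the
parameters used there are $\mu$ and $\nu=t^2-1$. The region drawn in \cite{AOS}
has corners at $(\mu,\nu)=(1,2)$ and $(1,-1)$, where $st\to0$. By \eqref{volume},
$V\to-\infty$ at these two corners, so a uniform bound requires staying away from
them, as $\Omega$ does.
\end{rem}

\section{Degenerations of the family}\label{section degenerations}

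\begin{figure}[ht]
\centering
\begin{subfigure}[t]{0.45\textwidth}
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!15] (0,0) -- plot[domain=0:3] ({sqrt(3+2*\x)},\x)
  -- plot[domain=3:0] (\x,{sqrt(3+2*\x)}) -- cycle;
\fill[gray!45] (1,1) -- plot[domain=1:3] ({sqrt(3+2*\x)},\x)
  -- plot[domain=3:1] (\x,{sqrt(3+2*\x)}) -- cycle;
\draw[->] (0,0) -- (3.5,0) node[right] {$s$};
\draw[->] (0,0) -- (0,3.4) node[above] {$t$};
\draw[red,thick] plot[domain=0:3] (\x,{sqrt(3+2*\x)});
\draw[blue,thick] plot[domain=0:3] ({sqrt(3+2*\x)},\x);
\fill (1,1) circle (1.3pt) node[below left] {\small$(1,1)$};
\fill (3,3) circle (1.3pt) node[above right] {\small$(3,3)$};
\node at (1.8,1.8) {$\Omega$};
\node[red] at (1.4,2.75) {$\Gamma_1$};
\node[blue] at (2.8,1.4) {$\Gamma_2$};
\end{tikzpicture}
\caption{The regions $U$ (shaded) and $\Omega$ (darker).}
\end{subfigure}
\begin{subfigure}[t]{0.45\textwidth}
\centering
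\begin{tikzpicture}[scale=3.3]
\fill[gray!25] (0,0) -- (1,0) -- (0,1) -- cycle;
\draw[->] (0,0) -- (1.15,0) node[right] {$x$};
\draw[->] (0,0) -- (0,1.13) node[above] {$y$};
\draw[dashed] (1,0) -- (0,1);
\draw[red,thick] (0.75,0) -- (0.75,0.25);
\draw[blue,thick] (0,0.75) -- (0.25,0.75);
\node at (0.68,0.58) {\small$\rho=0$};
\end{tikzpicture}
\caption{The quotient of $\B$ by the torus at $(s,t)=(3,3)$, with the cusps
$x=3/4$ and $y=3/4$.}
\end{subfigure}
\caption{Parameters and coordinates.}\label{figure}
\end{figure}

\subsection{The hyperbolic limit}

By Lemma \ref{smooth}, $h$ converges to $4(|dz|^2+|dw|^2)$ in
$C^\infty(\overline{\B})$ as $(s,t)\to(1,1)$. This proves (i).

\subsection{The limits with cusps}

At a point of $\Gamma_1$ with $s<3$ we have $t^2=3+2s>s^2$. Then $t>s$ and
$3+2t-s^2>0$, so $q>0$ on $[0,1]$ as in Lemma \ref{smooth}. In particular, the two
arcs meet only at $(3,3)$. The functions $3+2s-t^2$ and $3+2t-s^2$ are concave and
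positive at $(1,1)$. Hence $U$ and $\Omega$ are convex, and the open segment from
$(1,1)$ to a point of either arc lies in $U$. It lies in $\Omega$ if that point
has $s,t>1$. All the limits in the theorem can therefore be reached.

By symmetry, we fix a limit point $(s,t)\in\Gamma_1$. There $\mu=(1+s)^2$, and
\eqref{pq} becomes
\begin{equation}\label{double root}
    P(x)=\mu\,x\,(x-x_0)^2,\qquad x_0=\frac{s}{1+s}\in(0,1).
\end{equation}
Let $Z$ be the zero set of $p(x)q(y)$ in $\overline{\B}$.
\begin{itemize}
\item If $s<3$, then $Z=\{x=x_0\}$, and $\B\setminus Z$ has two components.
\item If $s=t=3$, then $Z=\{x=3/4\}\cup\{y=3/4\}$. These two hypersurfaces are
disjoint because $x+y\leqslant1$, and $\B\setminus Z$ has three components.
\end{itemize}

By Lemma \ref{smooth}, as the parameters tend to $(s,t)$, the metrics $h$ converge
smoothly on compact subsets of $\overline{\B}\setminus Z$. So the Einstein metrics
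and their conformal infinities both converge smoothly away from $Z$. The limit
$g=g_{s,t}$ is Einstein by Proposition \ref{is einstein}.

It remains to see that $g$ is complete. The quantities
\[
|d\log\rho|_g^2=P+Q\qquad\text{and}\qquad
\big|d\log|x-x_0|\big|_g^2=\mu x\rho^2
\]
are bounded. Hence $-\log\rho-\log|x-x_0|$, to which we add $-\log|y-3/4|$ when
$s=t=3$, is a proper function on $\B\setminus Z$ with bounded gradient. This
gives completeness and proves (ii). In particular, each component is the pointed
Cheeger-Gromov limit of the family for any base point chosen in it.

Part (iii) is read off from \eqref{double root} in Appendix \ref{appendix}, which
completes the proof of Theorem \ref{main}.

\appendix

\section{Asymptotics of the cusps}\label{appendix}

We keep $(s,t)\in\Gamma_1$ and work near $\{x=x_0\}$. The hypersurface $\{y=3/4\}$
at $(3,3)$ is handled by symmetry. Note that $Q>0$ on $(0,1-x_0]$ in both cases
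above.

For a small $\delta>0$, substitute $x=x_0\pm\delta e^{-r/2}$ with
$r\in[0,+\infty)$, the sign selecting a side of the hypersurface. Then
$P=\mu x\delta^2e^{-r}$ and $dx^2=\frac14\delta^2e^{-r}dr^2$. So we have exactly
\begin{equation}\label{exact}
    h_1=c^2\Big(\frac{x_0}{x}\,dr^2+\frac{x}{x_0}\,ae^{-r}d\theta_1^2\Big),
    \qquad c^2=\frac1{4s(1+s)},\qquad a=\frac{\delta^2}{c^4s^4}.
\end{equation}

\subsection{In the bulk}

Let $\rho_0=1-x_0-y$. On $0<y<1-x_0$, define
\[
dr_2=\frac{dy}{\rho_0\sqrt{Q}},\qquad f=\frac{c}{\rho_0},\qquad
b=\frac{4Q}{t^4\rho_0^2},\qquad\text{so that}\qquad
\rho_0^{-2}h_2=dr_2^2+b\,d\theta_2^2.
\]
Since $r_2\to+\infty$ as $\rho_0\to0$, we may place $r_2=0$ at any value of $y$ in
this interval, and $r_2\in[0,1]$ then describes a compact subinterval. Choose
$\delta$ smaller than $x_0$ and than the minimum of $\rho_0$ on this subinterval.
There, the ratios $x/x_0$ and $\rho/\rho_0=1\mp\delta e^{-r/2}/\rho_0$ are
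positive smooth functions of $(e^{-r/2},r_2)\in[0,1]^2$, equal to $1$ where the
first variable vanishes. With $r_1=r$, formula \eqref{exact} therefore gives
\[
g=\rho^{-2}(h_1+h_2)\approx
f^2\big(dr_1^2+ae^{-r_1}d\theta_1^2\big)+dr_2^2+b\,d\theta_2^2,
\]
which is \eqref{bulk model}. As $f$ and $b$ are bounded above and below on
$[0,1]$, the metric is uniformly equivalent to \eqref{product model}. If
$s\geqslant1$, then $c<1/(1+s)=1-x_0$, and placing $r_2=0$ at $\rho_0=c$ gives
$f(0)=1$.

\subsection{At conformal infinity}

On $\partial\B$ we have $y=1-x$, and $Q=1-P$ by \eqref{sum}. Decreasing $\delta$
so that $P<1$ for $|x-x_0|\leqslant\delta$, we get
\[
h|_{\partial\B}=h_1+\frac{dx^2}{1-P}+\frac{4(1-P)}{t^4}\,d\theta_2^2.
\]
Here $P=\mu x\delta^2e^{-r}$ and $dx^2=\frac14\delta^2e^{-r}dr^2$. By
\eqref{exact}, the representative $\gamma=c^{-2}h|_{\partial\B}$ satisfies
\[
\gamma\approx dr^2+ae^{-r}d\theta_1^2+b_\infty\,d\theta_2^2,\qquad
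b_\infty=\frac{4}{c^2t^4}.
\]
This proves (iii). \qed

\end{document}
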